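\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Monodromy of symmetric cubic surfaces from a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brazelton and Raman that the monodromy group of the 27 lines on $S_4$-symmetric cubic surfaces is the centralizer of $S_4$ in $W(E_6)$, a Klein 4-group. We single out four lines. The centralizer acts freely on them, because the $A_4$-orbit of each consists of six skew lines. Monodromy acts transitively on them, because they move in one connected family. This determines both groups at once, without Hodge theory, stacks, or machine computation. The monodromy over the moduli space and the formulas in radicals for the lines follow.
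\end{abstract}

\maketitle

\section{Introduction}

When a smooth cubic surface travels around a loop, its 27 lines come back permuted. The permutations obtained in this way form the Weyl group $W(E_6)$, which is also the Galois group of the problem of finding the lines \cite{Jordan,Harris}. Brazelton and Raman \cite{BR} asked what is left of this group when the surface must be defined by a symmetric polynomial all along the loop. Their main result is that only a Klein 4-group $K_4$ is left.

Several proofs are known. In \cite{BR}, Hodge theory confines the monodromy to a group of order 96, and the answer is then found by certified path tracking \cite{DuffLee} around the discriminant. Pichon-Pharabod and Telen \cite{PT} obtain it by certified integration of Picard--Fuchs equations. Landi \cite{Landi} obtains it from fundamental groups of stacks of equivariant objects. Brazelton, Landi and Raman \cite{BLR} extend that approach to all automorphism groups of cubic surfaces and plane quartics. They find that the expected answers, namely the centralizer of the symmetry group over the parameter space and its normalizer over the stack, are occasionally wrong.

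In this paper we show that for $S_4$ \textit{it is enough to follow one line}. An element of $W(E_6)$ that commutes with $S_4$ is determined by where it sends this line, there are four places it can go, and monodromy reaches all four. The proof needs neither a list of the 27 lines, nor generators of a fundamental group, nor any information about subgroups of $W(E_6)$.

\subsection{Main results}
We work over $\CC$. A \textit{symmetric cubic surface} is the zero locus in $\PP^3$ of a form
\[
f=a\,m_3+b\,m_{21}+c\,m_{111},\qquad
m_3=\sum_i z_i^3,\quad m_{21}=\sum_{i\ne j}z_i^2z_j,\quad m_{111}=\sum_{i<j<l}z_iz_jz_l
\]
in the variables $z_0,\dots,z_3$. Let $\cY\subset\PP^2$ be the set of $[a:b:c]$ for which the surface is smooth, and let $\widetilde{\cY}\to\cY$ be the cover whose fiber over a surface is its set of lines. Fix a base surface $X\in\cY$. Both the monodromy and the coordinate permutations act on the lines of $X$ through $W(E_6)$.

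\begin{theorem}[{\cite[Theorem 1.3]{BR}}]\label{thm:main}
The monodromy group $M$ of $\widetilde{\cY}\to\cY$ is equal to the centralizer $C_{W(E_6)}(S_4)$, and this group is a Klein 4-group.
\end{theorem}

Two companion results follow quickly. Let $N$ be the normalizer of $S_4$ in $\PGL(4,\CC)$, and let $\cS=[\cY/N]$ and $\widetilde{\cS}=[\widetilde{\cY}/N]$ be the orbifold quotients.

\begin{theorem}[{\cite[Theorem 1.2]{BR}}]\label{thm:moduli}
The monodromy group of $\widetilde{\cS}\to\cS$ is $N_{W(E_6)}(S_4)=S_4\times M\cong S_4\times K_4$.
\end{theorem}

To state the second, put
\begin{equation}\label{eq:ABC}
A=a+3b+c,\qquad B=3a+b-c,\qquad C=3a-3b+c,
\end{equation}
and set $\alpha=-\tfrac14B(AC^2+B^3)$ and $\beta=-AB$. Expanded in $a,b,c$, these are the two radicands of \cite{BR}.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{BR}}]\label{thm:radicals}
If $f$ defines a smooth surface and $a,b,c$ lie in a subfield $F\subseteq\CC$, then the field of definition of the 27 lines over $F$ is $F(\sqrt\alpha,\sqrt\beta)$. The lines are the $S_4$-translates of the three in \eqref{eq:radicals}. For generic $a,b,c$ this is a Klein four extension of $\QQ(a,b,c)$.
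\end{theorem}

The paper \cite{BR} also uniformizes $\cS$ by the complex hyperbolic line. We neither use nor reprove that result.

\subsection{Sources of the argument}
The normal form in Section~\ref{sec:param} is classical; see \cite[\S9.5]{Dolgachev}. Up to scaling it is the Markoff family $x^2+y^2+z^2-xyz=m$, whose lines and symmetries are described by Goldman \cite{Goldman}. Colliot-Th\'el\`ene, Wei and Xu \cite[Lemma 3.1 and Proposition 3.2]{CTWX} list those lines in terms of $\sqrt m$ and $\sqrt{m-4}$, and compute the Galois action on the Picard group from a set of six skew lines different from ours; see also \cite{LM}. Once the two families are matched, the isomorphism type of $M$ could be read from that list, although the list does not determine the centralizer.

From \cite{BR} we take the idea of locating an invariant line by its fixed points \cite[\S7]{BR}. Our change of coordinates is used there for the tricuspidal cubic \cite[\S2]{BR}, and an $S_4$-invariant double six is found there by computation \cite[\S6]{BR}. What we add is the argument of Section~\ref{sec:monodromy}, which compares a free action with a transitive one on four lines.

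\subsection{Paper structure}
In Section~\ref{sec:param} we recall the classical input and put the family in normal form. In Section~\ref{sec:monodromy} we prove Theorem~\ref{thm:main}. The last two sections are consequences: Section~\ref{sec:moduli} proves Theorem~\ref{thm:moduli}, and Section~\ref{sec:formulas} proves Theorem~\ref{thm:radicals} and finds the components of $\widetilde{\cY}$.

\section{The parameter space}\label{sec:param}

\subsection{Classical facts}
We use the following standard facts about a smooth cubic surface $X$; see \cite[\S V.4]{Hartshorne}, \cite[Chapters 8--9]{Dolgachev} and \cite{Harris}.
\begin{enumerate}
\item There are exactly 27 lines on $X$. As $X$ varies, they form a covering space of the space of smooth cubic surfaces.
\item The lattice $H^2(X,\ZZ)$ has rank 7. The hyperplane class $\eta$ and the class $e$ of any line satisfy $\eta^2=3$, $\eta\cdot e=1$ and $e^2=-1$.
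\item The group $W(E_6)$ of isometries of $H^2(X,\ZZ)$ fixing $\eta$ permutes the 27 lines faithfully, through their classes. Monodromy and projective automorphisms of $X$ act on the lines through this group.
\end{enumerate}

It follows that \textit{an element of $W(E_6)$ fixing each of six pairwise skew lines is the identity}. Indeed, if the lines have classes $e_1,\dots,e_6$, then $e_1,\dots,e_6,\eta+\sum e_i$ are orthogonal with squares $-1,\dots,-1,9$, so they span $H^2(X,\QQ)$.

\subsection{A normal form for symmetric cubic surfaces}
Define coordinates $w,x,y,z$ by
\[
z_0=w+x+y+z,\quad z_1=w+x-y-z,\quad z_2=w-x+y-z,\quad z_3=w-x-y+z.
\]
Then $S_4$ fixes $w$, and acts on $(x,y,z)$ by permutations and even sign changes. We name four of its elements by the image of $(x,y,z)$:
\[
\sigma:(x,-y,-z),\qquad \rho:(-x,-y,z),\qquad \kappa:(z,x,y),\qquad \tau:(x,z,y).
\]
Thus $A_4=\langle\sigma,\rho\rangle\rtimes\langle\kappa\rangle$. With $q=x^2+y^2+z^2$ we have
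\[
m_3=4w^3+12wq+24xyz,\quad m_{21}=12w^3+4wq-24xyz,\quad m_{111}=4w^3-4wq+8xyz.
\]
The invertible substitution \eqref{eq:ABC} therefore gives
\begin{equation}\label{eq:f}
\tfrac14f=Aw^3+Bwq+2Cxyz.
\end{equation}

\begin{proposition}\label{prop:normal}
The space $\cY$ is isomorphic to $\CC^\times\times(\CC\smallsetminus\{0,1\})$, where $(\lambda,k)$ corresponds to the surface
\begin{equation}\label{eq:normal}
X_{\lambda,k}:\quad h(x^2+y^2+z^2)-2xyz-kh^3=0,\qquad h=\lambda w.
\end{equation}
\end{proposition}

\begin{proof}
If $C=0$ then \eqref{eq:f} is reducible, and if $B=0$ it is singular at the point $w=y=z=0$. If $BC\neq0$, dividing by $-C$ gives \eqref{eq:normal} with
\[
\lambda=-B/C,\qquad k=-AC^2/B^3.
\]
These functions identify $\{BC\ne0\}\subset\PP^2$ with $\CC^\times\times\CC$. It remains to see when \eqref{eq:normal} is singular.

A singular point with $h=0$ would satisfy $xy=yz=zx=q=0$, which is impossible. A singular point with $h=1$ satisfies $x=yz$, $y=zx$ and $z=xy$. Then $x^2$, $y^2$, $z^2$ and $xyz$ have a common value $p$ with $p^3=p^2$, and $k=3p-2p=p$ is $0$ or $1$. Conversely, $(x,y,z)=(0,0,0)$ is singular when $k=0$, and $(1,1,1)$ is singular when $k=1$.
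\end{proof}

\section{Determining the monodromy group}\label{sec:monodromy}

\subsection{Four lines}
Let $X=X_{\lambda,k}$ be the base surface, and put
\[
\Omega=\{\text{lines }\ell\subset X:\ \sigma\ell=\ell,\ \rho\ell\neq\ell\}.
\]
For $t\in\CC^\times$ set $u(t)=\frac12(t+t^{-1})$, and consider the line in $\PP^3$ given by
\[
\ell_t:\quad x=u(t)\,h,\qquad z=ty.
\]
Distinct values of $t$ give distinct lines, and
\begin{equation}\label{eq:action}
\sigma\ell_t=\ell_t,\qquad \rho\ell_t=\ell_{-t},\qquad \tau\ell_t=\ell_{1/t}.
\end{equation}
Note that $u(t)^2\notin\{0,1\}$ exactly when $t$ lies in the connected set
\[
T=\CC\smallsetminus\{0,\pm1,\pm i\}.
\]

\begin{lemma}\label{lem:four}
The line $\ell_t$ lies on $X_{\lambda,k}$ if and only if $u(t)^2=k$. For any such $t$, the set $\Omega$ consists of the four distinct lines $\ell_t,\ \ell_{-t},\ \ell_{1/t},\ \ell_{-1/t}$.
\end{lemma}

\begin{proof}
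Let $\ell\in\Omega$. The plane $h=0$ cuts $X$ in the triangle $xyz=0$, whose sides are $\rho$-invariant, so $\ell$ is not in this plane. Nor is $\ell$ the line $y=z=0$, which does not lie on $X$. Being $\sigma$-invariant, $\ell$ is spanned by eigenvectors of $\sigma$, and the eigenspaces are $y=z=0$ and $h=x=0$. So, in the coordinates $[h:x:y:z]$, it joins a point $[1:u:0:0]$ to a point $[0:0:y_0:z_0]$.

At the point $[r:ru:sy_0:sz_0]$ of any such line, the form \eqref{eq:normal} equals
\[
r^3(u^2-k)+rs^2(y_0^2+z_0^2-2uy_0z_0).
\]
Hence the line lies on $X$ if and only if $u^2=k$ and $y_0^2+z_0^2=2uy_0z_0$. The second equation forces $y_0z_0\ne0$, and says that $u=u(t)$ for $t=z_0/y_0$. This proves the first claim, and together with \eqref{eq:action} it gives $\Omega=\{\ell_t:u(t)^2=k\}$. If $t$ is one solution of $u(t)^2=k$, then the solutions are $\pm t^{\pm1}$. They are distinct because $t\in T$.
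\end{proof}

In particular $\rho$ moves a line. Every nontrivial normal subgroup of $S_4$ contains $\rho$, so $S_4$ embeds in $W(E_6)$.

\begin{lemma}\label{lem:six}
For $t\in T$, the $A_4$-orbit of $\ell_t$ consists of six pairwise skew lines.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, the orbit consists of the lines $\kappa^j\ell_{\pm t}$ for $j=0,1,2$. Up to a power of $\kappa$, any two of these are $\ell_t$ and $\ell_{-t}$, or else $\ell_r$ and $\kappa\ell_s$ with $r,s\in\{\pm t\}$.

A point on both $\ell_t$ and $\ell_{-t}$ has $x=u(t)h=-u(t)h$ and $z=ty=-ty$, so all its coordinates vanish. The line $\kappa\ell_s$ is given by $y=u(s)h$ and $x=sz$, so a point on both $\ell_r$ and $\kappa\ell_s$ has
\[
2rx=(1+t^2)h=2sy,\qquad x=sz=rsy.
\]
Thus $sy=rx=t^2sy$. Since $t^2\neq\pm1$, we get $y=0$ and then $x=z=h=0$. In neither case is there a common point in $\PP^3$.
\end{proof}

\subsection{Monodromy and the centralizer}

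\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z=C_{W(E_6)}(S_4)$.

\textit{The group $M$ is contained in $Z$.} Every $\gamma\in S_4$ preserves every surface in $\cY$. It therefore acts as a deck transformation of $\widetilde{\cY}\to\cY$, and so commutes with monodromy.

\textit{The group $Z$ acts freely on $\Omega$.} It preserves $\Omega$ because it commutes with $\sigma$ and $\rho$. If $g\in Z$ fixes $\ell_t\in\Omega$, then it fixes every line in the $A_4$-orbit of $\ell_t$. These are six skew lines by Lemma~\ref{lem:six}, so $g=1$.

\textit{The group $M$ acts transitively on $\Omega$.} Given $\ell_{t_0},\ell_{t_1}\in\Omega$, let $t$ move from $t_0$ to $t_1$ along a path in $T$. The surfaces $X_{\lambda,u(t)^2}$ are smooth by Proposition~\ref{prop:normal}, and they form a loop based at $X$. They contain the lines $\ell_t$ by Lemma~\ref{lem:four}, so this loop carries $\ell_{t_0}$ to $\ell_{t_1}$.

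Together these give $4\le|M|\le|Z|\le4$, so $M=Z$ has order four. Finally, let $g\in Z$ and $\ell_t\in\Omega$. By \eqref{eq:action} we have $g\ell_t=\gamma\ell_t$ for some $\gamma\in\{1,\rho,\tau,\rho\tau\}$. Then $g^2\ell_t=\gamma^2\ell_t=\ell_t$, since each map $t\mapsto\pm t^{\pm1}$ is its own inverse. By freeness $g^2=1$, and so $Z\cong K_4$.
\end{proof}

\begin{remark}
The proof identifies $M$ with the deck group $\{t\mapsto\pm t^{\pm1}\}$ of the cover $T\to\CC\smallsetminus\{0,1\}$ given by $k=\frac14(t+t^{-1})^2$.
\end{remark}

\section{Monodromy over the moduli space}\label{sec:moduli}

Every automorphism of $S_4$ is inner. As in \cite[\S2]{BR}, it follows that the normalizer of $S_4$ in any group is the product of $S_4$ and its centralizer. The product is direct because $S_4$ has trivial center. Theorem~\ref{thm:main} thus gives $N_{W(E_6)}(S_4)=S_4\times M$.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
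Suppose that $g\in\GL(4,\CC)$ centralizes $S_4$ modulo scalars. For a transposition $\gamma$, the matrix $g\gamma g^{-1}$ is a multiple of $\gamma$ with the same trace $2$, so it equals $\gamma$. Hence $g$ commutes with $S_4$. By Schur's lemma it is, up to a scalar, a rescaling of $w$. Therefore $N=S_4\times\CC^\times$.

The factor $S_4$ acts trivially on $\cY$. The factor $\CC^\times$ fixes $k$ and acts simply transitively on the values of $\lambda$. So $\cS$ is the orbifold quotient of a slice $\{\lambda\}\times(\CC\smallsetminus\{0,1\})$ by the trivial action of $S_4$, and its fundamental group is $S_4\times\pi_1(\CC\smallsetminus\{0,1\})$. The first factor acts on the lines of $X$ by permuting coordinates. The second has image $M$, since the loops used in Section~\ref{sec:monodromy} keep $\lambda$ constant. The monodromy group is therefore $S_4\times M$.
\end{proof}

\section{The 27 lines in radicals}\label{sec:formulas}

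Choose square roots $u=\sqrt k$ and $v=\sqrt{k-1}$. Then $t=u+v$ has inverse $u-v$, so $u=u(t)$, and the substitutions $t\mapsto\pm t^{\pm1}$ are the four sign changes of $(u,v)$. Up to scaling and relabeling, the following list is \cite[Lemma 3.1]{CTWX}. We include the verification.

\begin{proposition}\label{prop:lines}
The lines on $X_{\lambda,k}$ are the images under $1,\kappa,\kappa^2$ of the following nine lines, where $\epsilon,\delta\in\{\pm1\}$:
\begin{enumerate}
\item[(i)] $h=x=0$;
\item[(ii)] $x=\epsilon h,\quad y-\epsilon z=\delta vh$;
\item[(iii)] $x=\epsilon uh,\quad z=(\epsilon u+\delta v)y$.
\end{enumerate}
Each type gives a single $S_4$-orbit.
\end{proposition}

\begin{proof}
Type (i) gives the triangle in the plane $h=0$, and type (iii) is $\Omega$. On the plane $x=\epsilon h$, the form \eqref{eq:normal} becomes $h\big((y-\epsilon z)^2-v^2h^2\big)$, which gives type (ii).

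The eight lines (ii) and (iii) are distinct, because $\pm1,\pm u$ are distinct and $v\ne0$. On each of them $x/h$ is constant while $y/h$ and $z/h$ are not, so applying $1,\kappa,\kappa^2$ produces 24 distinct lines outside the plane $h=0$. Hence we have found all 27. The group $\langle\rho,\tau\rangle$ is transitive on the four lines (ii) and on the four lines (iii), which proves the last claim.
\end{proof}

\begin{corollary}[{cf.\ \cite[\S5]{BR}}]
The space $\widetilde{\cY}$ has 12 connected components. Three have degree one over $\cY$, six have degree two, and three have degree four.
\end{corollary}

\begin{proof}
The equations in Proposition~\ref{prop:lines} vary continuously with $t\in T$, so $M$ acts on them by changing the signs of $u$ and $v$ independently. Its orbits on lines of types (i), (ii) and (iii) have sizes one, two and four, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radicals}]
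We have $h=-Bw/C$, $k=C^2\beta/B^4$ and $k-1=4\alpha/B^4$. Take $u=C\sqrt\beta/B^2$, $v=2\sqrt\alpha/B^2$ and $\epsilon=\delta=1$ in Proposition~\ref{prop:lines}. The three orbits are then represented by
\begin{equation}\label{eq:radicals}
\begin{aligned}
&\text{(i)}&& w=0,&& x=0;\\
&\text{(ii)}&& Cx+Bw=0,&& BC(y-z)+2\sqrt\alpha\,w=0;\\
&\text{(iii)}&& Bx+\sqrt\beta\,w=0,\quad&& B^2z=\big(C\sqrt\beta+2\sqrt\alpha\big)y.
\end{aligned}
\end{equation}
The coordinates $w,x,y,z$ and the action of $S_4$ are defined over $\QQ$, so every line is defined over $F(\sqrt\alpha,\sqrt\beta)$. Conversely, the constant value of $(y-z)/w$ on line (ii) recovers $\sqrt\alpha$, and that of $x/w$ on line (iii) recovers $\sqrt\beta$.

Now let $a,b,c$ be algebraically independent. In $\QQ[a,b,c]=\QQ[A,B,C]$, the prime $B$ divides $\alpha$ exactly once, and the prime $A$ divides each of $\beta$ and $\alpha\beta$ exactly once. None of the three is a square, so the extension has Galois group $K_4$.
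\end{proof}

\begin{example}
For rational $a,b,c$, the extension of $\QQ$ has group $K_4$ precisely when none of $\alpha,\beta,\alpha\beta$ is a square. By the last paragraph of the proof, this holds outside a thin set of parameters. The Fermat cubic is one of the exceptions. It has $(A,B,C)=(1,3,3)$, so $\alpha=-27$ and $\beta=-3$, and its lines are defined over $\QQ(\sqrt{-3})$.
\end{example}

\end{document}
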